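# Asynchronous approach in the plane: quartic cost, and its optimality in the grid

Claude

*Autonomous unpublished manuscript*

## Abstract

Two agents with distinct labels move in the plane at speeds controlled by an adversary, and must come within distance 1 of each other. They share a compass and a unit of length, but no coordinates. Bouchard, Bournat, Dieudonné, Dubois and Petit solved this problem through rendezvous in the infinite oriented grid, at cost $O((D+l)^{33})$, where $D$ is the unknown initial distance and $l$ is the length of the shorter label.

We give an algorithm of cost $O((Dl)^4\log^3(2Dl))$ for both problems. We also prove that every deterministic algorithm in the grid has cost $\Omega(D^4)$, even for labels of constant length. The optimal exponent of the distance in the grid is therefore 4. In the plane we prove a cubic lower bound. Since agents that know their coordinates can meet at nearly quadratic cost, this shows that a positioning system saves a polynomial factor, which answers a question of the same authors.

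## 1 Introduction

### 1.1 Model and Problem

We use the model of Bouchard et al. [3]. Two agents have distinct non-negative integer labels and run the same deterministic algorithm, whose only input is the agent's own label. They agree on the cardinal directions and on the unit of length. They start at distance $\Delta>1$, which they do not know.

The algorithm prescribes a *route*, that is, a sequence of segments starting at the agent's initial position. An adversary chooses the labels and the initial positions, and controls the motion along each segment. It may change the speed, stop the agent for a while, or move it backward within the segment. The motion must be continuous and must eventually reach the end of the segment.

*Approach* is achieved when the agents are at distance at most 1. Its *cost* is the total length of the parts of the two routes covered until then.

In *rendezvous in the grid*, the agents start at distinct nodes of the oriented grid $\mathbb Z^2$, at Manhattan distance $D$, and the segments are edges. They must be at the same point at the same time, either at a node or inside an edge. The cost is the number of edge traversals. In both problems, $l$ is the binary length of the shorter label.

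### 1.2 Our Results

**Theorem 1.** Rendezvous in the grid can be solved deterministically at cost $O((Dl)^4\log^3(2Dl))$, without knowledge of $D$ or $l$. Approach in the plane can be solved at cost $O((\Delta l)^4\log^3(2\Delta l))$.

A different choice of one parameter gives cost $O((D+l)^7\log^3(D+l))$ (Remark 11).

In a correct algorithm, at most one label has a bounded route, since two agents with bounded routes could be placed too far apart. The next two theorems apply to every pair of the remaining labels.

**Theorem 2.** There is a constant $c>0$ with the following property. For every deterministic rendezvous algorithm in the grid, any two labels with unbounded routes, and every sufficiently large $D$, the adversary can place the agents at distance at most $D$ and force cost at least $cD^4$.

**Theorem 3.** The same statement holds for approach in the plane, with initial distance at most $\Delta$ and cost at least $c\Delta^3$.

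For labels of bounded length, Theorems 1 and 2 determine the cost in the grid up to a factor $O(\log^3D)$. We do not close the gap between the exponents 3 and 4 in the plane, and we do not claim that the dependence on $l$ is optimal.

### 1.3 Related Work

Asynchronous rendezvous of labeled agents in graphs was introduced by De Marco et al. [6]. The case of the line was studied further by Stachowiak [12] and Barba et al. [2]. Czyzowicz, Labourel and Pelc [5] proved that approach is feasible, at exponential cost. Polynomial cost was obtained for finite graphs in [10], and for the plane with constant speeds in [9]. Pelc [11] surveys the area.

For the model above, the best earlier upper bound that we know is the $O((D+l)^{33})$ of [3]. The best earlier lower bound that we know in the grid is $\Omega(D^2+Dl)$, due to Dieudonné and Pelc [8], which holds even when $D$ is known.

Agents that know their coordinates can meet at cost $D^2\operatorname{polylog}D$, as shown by Bampas et al. [1], improving on Collins et al. [4]. The conclusion of [3] asks for the optimal cost without coordinates, and whether coordinates reduce it. Theorem 3 answers the second question.

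Our algorithm builds on three earlier ideas.

- Forcing a meeting on a common path goes back to [5, 6].
- From [3] we take the notion of *pushing* the other agent. We also take the observation that one traversal of a path pushes arbitrarily many repetitions of that path, which underlies their patterns RepeatSeed and Berry.
- Our guide (Section 4.3) adapts the simultaneous-start strategy of Dessmark et al. [7] for rings.

The new ingredients are a horizontally periodic track, a recursive synchronization whose precision doubles at each level, and the lower bounds.

### 1.4 Roadmap

Section 2 reduces approach to rendezvous, and Section 3 outlines the algorithm. Sections 4 and 5 define it, and Section 6 proves Theorem 1. Section 7 proves Theorems 2 and 3.

## 2 Preliminaries

The following reduction is from [9] and is also used in [3]. Let each agent run a grid algorithm in the unit grid through its own starting point. Translate the second agent's whole motion by a vector of length at most $\sqrt2/2$, so that the two grids coincide. This gives an execution in the grid with $1\le D\le\sqrt2\Delta+1$. When the agents meet in that execution, the real agents are at distance less than 1. It therefore suffices to prove Theorem 1 in the grid.

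We write $N,E,S,W$ for the four unit moves, and $x(p)$ for the first coordinate of a point $p$. An agent starts an edge traversal at the instant it completes the previous one, so waiting counts as part of a traversal. Both agents start their first traversal at time 0.

## 3 Idea of the algorithm

### 3.1 Informal description

An agent repeatedly sweeps a horizontal band, going east and then west along a comb-shaped track. The track depends only on the rows of the band. Two agents that choose the same rows are therefore on the same track, whatever their horizontal offset. If they are there at about the same time, one differing bit suffices to make them meet.

Thus only the vertical offset has to be guessed. The centres of the bands follow a label-dependent sequence, and the two sequences align the bands at some index $j^*=O(Dl)$. The difficulty is to make both agents reach that index together.

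### 3.2 Keeping the agents together

A sweep pushes any sweep that it contains. The bands will grow by only a constant per sweep, on average. When their centres are $K$ rows apart, containment therefore holds only between sweeps whose numbers differ by about $K$. Pushing alone preserves such a lag, but does not reduce it.

To reduce it, both agents first repeat one band many times, and then probe $2K$ vertical shifts of it. One probe coincides with the other agent's repeated band and pushes all its repetitions at once. The lag drops to $2K$.

We do this at every node of a binary tree whose leaves are the indices $j$. Along the branch leading to $j^*$, the misalignment and the lag shrink geometrically, and at the leaf the lag is constant. Up to logarithmic factors, there are $T=Dl$ sweeps, each of height $T$ and width $T^2$.

## 4 Basic patterns

Each agent uses coordinates in which it starts at $(0,0)$.

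### 4.1 Tracks

A *band* is an interval $B=[y_1,y_2]$ of rows, of height $\eta=y_2-y_1\ge1$. Its *tooth* at column $x$ is the walk
$$(EWN)^\eta\,(EWS)^\eta\,E$$
from $(x,y_1)$ to $(x+1,y_1)$.

The *track* $\Gamma_B$ is the concatenation of the teeth for all $x\in\mathbb Z$. We regard it as a continuous map from $\mathbb R$ to the grid, parametrized by length. A *position* on the track is a value of this parameter.

For $y\in B$, the *anchor* $(x,y)$ is the position reached after $3(y-y_1)$ moves of tooth $x$. Its image is the node $(x,y)$. Anchors in distinct columns are ordered as their columns are.

### 4.2 Passes and groups

A route is a sequence of *passes*, numbered $1,2,\dots$. Pass $n$ has a band $B$ containing row 0, a bit $\mu$, and a horizontal unit $w$. Put $X_0=0$ and $X_n=X_{n-1}+4w$. The pass has two parts.

1. The *outward crossing* follows $\Gamma_B$ forward from anchor $(-X_{n-1},0)$ to anchor $(X_n+2w\mu,0)$.
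2. The *return crossing* follows $\Gamma_B$ backward to anchor $(-X_n,0)$.

Consecutive passes are organized into *groups*. Let $e(n)$ be the number of the last pass in the group containing pass $n$. If pass $n$ has *centre* $z$, its band is
$$[\,z-5e(n),\ z+5e(n)\,].$$
All bands in a group thus have the same radius. A group is specified by the centres and bits of its passes.

### 4.3 The guide

Let $\nu$ be the smallest power of two greater than the length of the agent's label. The agent's *word* has $\nu$ bits: a 1, followed by the label padded with leading zeros to $\nu-1$ bits.

Define an integer sequence $\gamma$, with $\gamma(0)=0$, in stages $q=0,1,\dots$. Stage $q$ has $4\cdot2^q$ steps. If $2^q<\nu$, the sequence stays at 0 during the stage. Otherwise put $d=2^q/\nu$ and read the word:

- for a bit 0, stay at 0 for $4d$ steps;
- for a bit 1, go by unit steps from 0 to $d$, then to $-d$, then back to 0.

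The *guide* is the sequence $c$ defined by
$$c(2i)=\gamma(i),\qquad c(2i+1)=\min\{\gamma(i),\gamma(i+1)\}.$$
It satisfies $c(j)-c(j-1)\in\{0,(-1)^j\}$. Put $\mu(j)=|c(j)-c(j-1)|$ for $j\ge1$, and $\mu(0)=0$.

## 5 Main algorithm

Let $w_p=4^p$. The recursive procedure Block handles the indices $j,\dots,j+K-1$, where $K$ is a power of two.

```
Algorithm Sweep
  for p = 0, 1, 2, ...                                   (phase p)
      use the horizontal unit w_p
      let n be the number of the next pass
      Block(4^p, 0, n)

Procedure Block(K, j, r)
  perform one group, with all bits 0, consisting of
      r passes with centre c(j)                          (repetitions)
      2K passes with centres c(j)+i, i = -K+1, ..., K    (probes)
  if K = 1 then
      perform one group of four passes with centre c(j)
      and bits 0, 0, mu(j), 1-mu(j)                      (test group)
  else
      Block(K/2, j, 2K)
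      Block(K/2, j+K/2, 4K)
```

We call $K$ the *size* of the block. The division into phases, blocks and groups does not depend on the label, and neither do $X_n$ and $e(n)$.

All centres used in $\mathrm{Block}(K,j,r)$, including its sub-blocks, lie within $2K$ of $c(j)$. In phase $p$ they therefore have absolute value at most $2\cdot4^p$, while $e(n)\ge2\cdot4^p$. So every band contains row 0, as required.

## 6 Proof of correctness and cost analysis

Let agent $a$ start at the origin and agent $b$ at $v=(v_x,v_y)$, where $|v_x|+|v_y|=D$. From now on, bands and columns are expressed in $a$'s coordinates. The guides $c_a$ and $c_b$ remain in their owners' coordinates. Exchanging the agents replaces $v$ by $-v$, so every statement below has a symmetric version.

Fix a phase $p$ such that
$$4^p\ge256Dl\qquad\text{and}\qquad w:=w_p\ge D. \tag{1}$$
Routes do not depend on the execution, so we may let the agents continue after meeting. Sections 6.1 to 6.3 derive a contradiction from the following assumption.

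> **(H)** The agents do not meet at any instant at which neither has gone past the end of phase $p$.

Let $T_a(n)$ and $T_b(n)$ be the times at which the agents start pass $n$.

### 6.1 Properties of the basic patterns

**Lemma 4.** The difference $c_a(j)-c_b(j)$ changes by at most 1 when $j$ increases by 1. There is an index $j^*<256Dl$ such that $c_a(j^*)=c_b(j^*)+v_y$ and $\mu_a(j^*)\ne\mu_b(j^*)$.

*Proof.* The two guides never move in opposite directions at the same step. This proves the first claim, and shows that the difference changes exactly when $\mu_a(j)\ne\mu_b(j)$.

Assume $\nu_a\le\nu_b$, so that $\nu_a\le2l$. Let $q$ be the least integer with $d:=2^q/\nu_a\ge2(D+1)$. Then $2^q<4\nu_a(D+1)\le16Dl$.

If $\nu_a=\nu_b$, the words differ in some bit, so $\gamma_a-\gamma_b$ takes both values $\pm d$ in stage $q$. If $\nu_a<\nu_b$, then $|\gamma_b|\le d/2$ throughout this stage, while $\gamma_a$ takes both values $\pm d$ because its word begins with 1.

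In both cases, $c_a-c_b$ takes a value greater than $D$ and a value less than $-D$ at indices below $2\cdot8\cdot2^q<256Dl$. In between, it moves onto the value $v_y$. ∎

**Lemma 5.** Let $m>n$, where $m$ is a pass of phase $p$ other than its first pass. Suppose that the band of $a$'s pass $m$ contains the band of $b$'s pass $n$. If $T_b(n)\le T_a(m)$, then $T_b(n+1)\le T_a(m+1)$.

*Proof.* Let $B'\subseteq B$ be the two bands. At each column, the edge sequence of the tooth of $B'$ is a subsequence of that of the tooth of $B$. Indeed, its ascending and descending parts are contiguous pieces of the corresponding parts for $B$. Its last move $E$ is matched by the next move of the larger tooth, which is also $E$.

Passes $m-1$ and $m$ belong to phase $p$, so $X_{m-1}\ge X_{n-1}+4w$ and $X_m\ge X_n+4w$. Bits displace a turning column by at most $2w$, and $|v_x|\le w$. Hence each crossing of $a$ extends strictly beyond the corresponding crossing of $b$ at both ends. It follows that the edges of $b$'s pass form a subsequence of the edges of $a$'s pass.

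Consider the matched traversals in order. Suppose that $b$ starts its traversal no later than $a$ starts the matched one, as is true for the first pair. If $b$ had not finished when $a$ finishes, then $b$ would have been on that edge while $a$ went from one end to the other. They would meet, contrary to (H). So $b$ finishes no later than $a$, and the same property holds for the next pair. The last pair gives the conclusion. ∎

**Lemma 6.** Let $n\le n'<m$, where $m$ is a pass of phase $p$. Suppose that $b$'s passes $n,\dots,n'$ all have the same band as $a$'s pass $m$. If $T_b(n)\le T_a(m)$, then $T_b(n'+1)\le T_a(m+1)$.

*Proof.* Otherwise $b$ is within its passes $n,\dots,n'$ during the whole return crossing of $a$'s pass $m$, and the agents are on the same track. Since $X_m\ge X_{n'}+4w$, this crossing starts beyond every position that $b$ can occupy and ends before every such position. By continuity their positions coincide at some instant, contrary to (H). ∎

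### 6.2 Synchronization of the agents

Write $\mathrm{Lag}(n,\lambda)$ for the two inequalities
$$T_b(n)\le T_a(n+\lambda),\qquad T_a(n)\le T_b(n+\lambda).$$
They remain true when $\lambda$ is increased.

A block of phase $p$ is *good* if its indices include $j^*$. The outermost block is good by (1), and each good block of size greater than 1 has exactly one good child.

**Lemma 7.** If phase $p$ starts with pass $n$, then $\mathrm{Lag}(n,n)$ holds.

*Proof.* Put $K=4^p$. For $1\le i<n$, pass $n+i$ of $a$ is a repetition of the outermost block. It has centre 0 and radius at least $5(n-1)+10K$.

Pass $i$ of $b$ has radius at most $5(n-1)$. Its centre has absolute value at most $2\cdot4^{p-1}+D\le2K$. Its band is therefore contained in that of $a$'s pass $n+i$.

Start from $T_b(1)=0\le T_a(n+1)$ and apply Lemma 5 for $i=1,\dots,n-1$. This gives $T_b(n)\le T_a(2n)$. The other inequality is symmetric. ∎

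**Lemma 8.** Suppose that a good block $\mathrm{Block}(K,j,r)$ starts with pass $n$, and that $\mathrm{Lag}(n,r)$ holds.

- If $K>1$, let $n'$ be the first pass of its good child, and let $\lambda\in\{2K,4K\}$ be that child's third parameter.
- If $K=1$, let $n'$ be the first pass of its test group, and let $\lambda=2$.

Then $\mathrm{Lag}(n',\lambda)$ holds.

*Proof.* By Lemma 4,
$$|c_b(j)+v_y-c_a(j)|<K. \tag{2}$$
Hence some probe $m$ of $a$ has exactly the band of $b$'s repetitions. We have $T_b(n)\le T_a(n+r)\le T_a(m)$, so Lemma 6 gives
$$T_b(n+r)\le T_a(m+1)\le T_a(n+r+2K).$$
Together with the symmetric inequality, this is $\mathrm{Lag}(n+r,2K)$. In particular, $\mathrm{Lag}(n+r,\lambda)$ holds.

Now let $n+r\le i<n'$. Pass $i+\lambda$ belongs to the block, because the group starting at $n'$ has at least $\lambda$ passes. We claim that
$$e(i+\lambda)-e(i)\ge K. \tag{3}$$

If $\lambda=2K$, then $i$ is a probe and $e(i)=n'-1$. Pass $i+\lambda$ lies in the next group, which has at least $3K$ passes. So (3) holds.

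If $\lambda=4K$, then $i$ is a probe or belongs to the first child. The first group of that child has $3K$ passes. A deeper block has size $K'\le K/4$, and its first group has at most $10K'<3K$ passes. Test groups have $4\le3K$ passes. In all cases $e(i)<i+3K$, whereas $e(i+\lambda)\ge i+4K$. So (3) holds again.

By (2), a centre used by $a$ in this block and a centre used by $b$ in this block differ by at most $2K+K+2K=5K$. By (3), the radii of passes $i+\lambda$ and $i$ differ by at least $5K$. Thus the band of either agent's pass $i+\lambda$ contains the band of the other agent's pass $i$.

Lemma 5 now turns $\mathrm{Lag}(i,\lambda)$ into $\mathrm{Lag}(i+1,\lambda)$. Induction on $i$ completes the proof. ∎

### 6.3 Correctness of Algorithm Sweep

**Proposition 9.** If $p$ satisfies (1), the agents meet before either goes past the end of phase $p$.

*Proof.* Assume (H). Let $n$ be the first pass of the test group of index $j^*$. Lemma 7 and repeated use of Lemma 8 give $\mathrm{Lag}(n,2)$.

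By Lemma 4, the two test groups use the same band. Both agents are therefore on the same track during the time interval
$$I=\big[\max\{T_a(n),T_b(n)\},\ \min\{T_a(n+4),T_b(n+4)\}\big].$$
By $\mathrm{Lag}(n,2)$, this interval begins no later than either agent starts pass $n+2$. Let $f_a$ and $f_b$ be the agents' positions on the track, which are continuous functions on $I$.

Since $\mu_a(j^*)\ne\mu_b(j^*)$, there is a pass $m\in\{n+2,n+3\}$ in which $a$ has bit 1 and $b$ has bit 0. Let $t$ be the first instant at which either $a$ completes the outward crossing of pass $m$, or $b$ completes pass $m$. Then $t\in I$.

- In the first case, $a$ is at an anchor in column $X_m+2w$. Agent $b$ is no further than an anchor in column $X_m+v_x$.
- In the second case, $b$ is at an anchor in column $-X_m+v_x$. Agent $a$ is at or beyond an anchor in column $-X_{m-1}=-X_m+4w$.

In both cases $f_a(t)>f_b(t)$. The bits are exchanged in the other pass of $\{n+2,n+3\}$, so the symmetric argument gives $t'\in I$ with $f_b(t')>f_a(t')$. Hence $f_a=f_b$ somewhere in $I$, contrary to (H). ∎

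### 6.4 Cost analysis

**Lemma 10.** Phases $0,\dots,p$ have total length $O\big(w_p\,(p+1)^3\,64^p\big)$.

*Proof.* Let $F(K)$ be the number of passes in a block of size $K$, excluding its own initial repetitions. Then $F(1)=6$ and $F(K)=8K+2F(K/2)$, so $F(K)=K(8\log_2K+6)$.

If $n_p$ is the first pass of phase $p$, then
$$n_{p+1}=2n_p+(16p+6)4^p,$$
which gives $n_{p+1}=O((p+1)4^p)$. Each of the first $n_{p+1}-1$ passes runs through $O(w_pn_{p+1})$ teeth, each of length $O(n_{p+1})$. The total is $O(w_pn_{p+1}^3)$. ∎

*Proof of Theorem 1.* With $w_p=4^p$, the least $p$ satisfying (1) has $4^p=O(Dl)$. Proposition 9 and Lemma 10 give the bound in the grid. Section 2 transfers it to the plane. ∎

**Remark 11.** Proposition 9 and Lemma 10 hold for any nondecreasing sequence of positive integers $w_p$. With $w_p=2^p$, condition (1) is met with $4^p=O(D^2+Dl)$. The cost is then $O((D^2+Dl)^{7/2}\log^3(D+l))$, which is $O((D+l)^7\log^3(D+l))$.

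## 7 Lower bounds

The starting point is that a forced meeting requires the agents to have visited essentially the same set of points. This must happen for every initial offset, which makes the visited sets very large.

### 7.1 Equal ranges

Fix an algorithm and two agents $a,b$ with unbounded routes. Let $P_s$ and $Q_t$ be the points at integer lengths $s$ and $t$ along their routes, each relative to its own starting point. Write $P[s,s']=\{P_s,\dots,P_{s'}\}$, and similarly for $Q$.

Put $\kappa=0$ in the grid and $\kappa=2$ in the plane. Write $X\subseteq_\kappa Y$ if every point of $X$ is within Euclidean distance $\kappa$ of a point of $Y$.

Suppose that $a$ starts at the origin and $b$ at $v$. A *state* $(s,t)$ is *free* if $\|P_s-Q_t-v\|>\kappa$. A *move* goes from a free state to a free state by increasing one coordinate by 1.

The adversary can realize a move by holding one agent and advancing the other, and the task is not accomplished during that move. Consequently, if the cost for offset $v$ is always at most $C$, then every state reachable from $(0,0)$ satisfies $s+t\le C$.

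**Lemma 12.** Suppose that the cost for offset $v$ is always at most $C$, and let $(s,t)$ be reachable from $(0,0)$. Let $\sigma-1$ and $\tau-1$ be the largest first and second coordinates of states reachable from $(s,t)$. Then
$$P[s,\sigma]\subseteq_\kappa Q[t,\tau]+v\qquad\text{and}\qquad Q[t,\tau]+v\subseteq_\kappa P[s,\sigma].$$

*Proof.* For $s\le s'<\sigma$, some state $(s',t')$ is reachable from $(s,t)$. Advance $b$ alone from there. By the definition of $\tau$, some state $(s',t'')$ with $t'<t''\le\tau$ is not free. So $P_{s'}$ is within $\kappa$ of $Q_{t''}+v$.

For $s'=\sigma$, take a state $(\sigma-1,t')$ reachable from $(s,t)$. The state $(\sigma,t')$ is not free, which gives the same conclusion. The second inclusion is symmetric. ∎

### 7.2 The visited set has cubic size

Let $h=4\kappa+1$, and let $m$ be a large integer. Consider the $m^2$ offsets $(hi,hj)$ with $1\le i,j\le m$. Their Manhattan norm is at most $2hm$, and $(0,0)$ is free for each of them. Suppose that the cost is always at most $C$ for these offsets.

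Apply Lemma 12 at $(0,0)$ for each offset $v$. It gives $\sigma_v,\tau_v\le C+1$. Put $A_v=P[0,\sigma_v]$ and $B_v=Q[0,\tau_v]$.

For distinct offsets $v,v'$, we cannot have both $\sigma_v\le\sigma_{v'}$ and $\tau_v\ge\tau_{v'}$. Otherwise
$$A_v\subseteq A_{v'}\subseteq_\kappa B_{v'}+v'\subseteq B_v+v'\subseteq_\kappa A_v+(v'-v).$$
Since $\|v'-v\|>2\kappa$, this fails at a point of $A_v$ that is extreme in direction $v-v'$. The offsets can therefore be ordered so that both $\sigma_v$ and $\tau_v$ increase strictly.

After exchanging the axes if necessary, at least half of the consecutive pairs in this order differ in their first coordinate. Put $M=\lfloor m^2/8\rfloor$. We can then extract a subsequence $v_0,\dots,v_{3M}$ in which consecutive offsets have different first coordinates. We index $\sigma,\tau,A,B$ accordingly.

For $i\le j$, we have $A_i\subseteq_\kappa B_i+v_i$ and $B_i+v_j\subseteq B_j+v_j\subseteq_\kappa A_j$. These inclusions and their symmetric versions give
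$$A_i+(v_j-v_i)\subseteq_{2\kappa}A_j,\qquad B_i-(v_j-v_i)\subseteq_{2\kappa}B_j. \tag{4}$$

Let $\omega_k$ be the horizontal width of $A_k$. Since also $A_k\subseteq A_{k+1}$, (4) implies
$$\omega_{k+1}\ge\omega_k+h-2\kappa\ge\omega_k+h/2. \tag{5}$$

**Lemma 13.** $|A_{2M}|\ge Z$, where $Z=M^2/(4m)$.

*Proof.* By (5), $A_M$ has width at least $hM/2$. Consecutive points of the route are at distance at most 1. So $A_M$ contains at least $M/(4m)$ points whose first coordinates differ pairwise by at least $hm$.

Translate each of them by the $M$ vectors $v_j-v_M$, for $M<j\le2M$. The resulting points are pairwise at distance at least $h>4\kappa$. By (4), each is within $2\kappa$ of a point of $A_{2M}$, and these points of $A_{2M}$ are distinct. ∎

*Proof of Theorem 3.* We have $C+2\ge|A_{2M}|\ge Z=\Omega(m^3)$. Take $m=\lfloor\Delta/18\rfloor$. ∎

### 7.3 The quartic bound in the grid

Now $\kappa=0$ and $h=1$, so $A_k=B_k+v_k$ and the inclusions (4) are exact. For $k\ge2M$ we have $\omega_k\ge2M$ and $|A_k|\ge Z$. We take $m$ large enough that $m\le M/5$.

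*Step $k$* consists of $a$'s route from index $\sigma_k$ to $\sigma_{k+1}$, together with $b$'s route from $\tau_k$ to $\tau_{k+1}$. Its length is the sum of the two lengths. It is *short* if this length is at most $M/10$.

Put $u_k=v_{k+1}-v_k$. Call step $k$ *eastward* if $x(u_k)>0$, and *westward* otherwise. By (4), in an eastward step $a$ visits a column east of all of $A_k$, and $b$ visits a column west of all of $B_k$. In a westward step the directions are reversed.

**Lemma 14.** Any $4m$ consecutive steps among steps $2M,\dots,3M-1$ have total length at least $\min\{mM/10,\ Z/4-1\}$.

*Proof.* Let $k_0$ be the first of these steps. Divide the last $3m$ steps into $m$ consecutive triples. If every triple contains a step that is not short, the total length is at least $mM/10$.

Otherwise, steps $k,k+1,k+2$ are short for some $k\ge k_0+m$. They have the same direction, since otherwise $a$ would cross the whole width of $A_k$ during them. By reflection, assume that they are eastward. We will show that $a$ has visited a constant fraction of $A_{k+1}$ since index $\sigma_{k_0}$.

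*The last visits to the far ends.* Let $x_0$ be the westernmost column of $A_k$. During the three steps, $a$ stays within $3M/10$ of a column east of $A_k$. Likewise, $b$ stays within $3M/10$ of a column west of $B_k$. Hence the westernmost column of $A_j$ and the easternmost column of $B_j$ do not change for $k\le j\le k+3$.

Let $s\le\sigma_k$ be the last index at which $a$ is in column $x_0$. Let $t\le\tau_k$ be the last index at which $b$ is in the easternmost column of $B_k$.

The first coordinates of the offsets take only $m$ values. So one of the $m$ steps before step $k$ is westward, and in that step $a$ goes further west than ever before. Therefore
$$s>\sigma_{k_0}. \tag{6}$$

*Equal ranges from these visits.* Fix $j\in\{k+1,k+2,k+3\}$ and consider offset $v_j$. Recall that $A_j=B_j+v_j$.

The point $P_s$ lies in the westernmost column of this set, which $b$ first reaches after index $\tau_{j-1}$. The point $Q_t+v_j$ lies in its easternmost column, which $a$ first reaches after index $\sigma_{j-1}$. Thus all the states
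$$(s,t')\ \text{ with }t'\le\tau_{j-1},\qquad (s',t)\ \text{ with }s'\le\sigma_{j-1}$$
are free.

Since $s<\sigma_j$, some sequence of moves from $(0,0)$ reaches first coordinate $s$. Follow it until the first coordinate equals $s$ or the second equals $t$, and continue through the free states above. This reaches $(s,t)$. From $(s,t)$ we can reach both $(\sigma_{j-1},t)$ and $(s,\tau_{j-1})$.

Lemma 12, applied at $(s,t)$, therefore gives indices $\alpha_j\in(\sigma_{j-1},\sigma_j]$ and $\beta_j\in(\tau_{j-1},\tau_j]$ such that
$$G_j:=P[s,\alpha_j]=Q[t,\beta_j]+v_j.$$
In particular, $G_{k+1}\subseteq G_{k+2}\subseteq G_{k+3}$.

Let $j\in\{k+1,k+2\}$. The points of $Q[\beta_j,\beta_{j+1}]$ are visited during the three short steps. After translation by $v_{j+1}$, their first coordinates are therefore at most $x_0+m+3M/10\le x_0+M/2$. Any point of $G_{j+1}$ further east belongs to $Q[t,\beta_j]+v_{j+1}=G_j+u_j$. Thus
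$$z\in G_{j+1}\ \text{ and }\ x(z)>x_0+M/2\quad\Longrightarrow\quad z-u_j\in G_j. \tag{7}$$

*Counting.* Put $u=u_{k+1}$ and $\omega=\omega_{k+1}$, and partition $\mathbb Z^2$ into cosets of $\mathbb Zu$. A coset contains at most $\omega/x(u)+1\le2\omega/x(u)$ points of $A_{k+1}$. So at least $Z\,x(u)/(2\omega)$ cosets meet $A_{k+1}$.

In each such coset, let $z$ be the easternmost point of $A_{k+1}$. By (4), $z+u\in A_{k+2}\setminus A_{k+1}$, so $a$ visits $z+u$ during step $k+1$. It follows that $z+u\in G_{k+3}$. Since that step is short and eastward, $x(z+u)\ge x_0+\omega-M/10$.

By (7) with $j=k+2$, the point $z'=z+u-u_{k+2}$ lies in $G_{k+2}$. It satisfies $x(z')\ge x_0+\omega-M/2$. Points $z'$ obtained from distinct cosets lie in distinct cosets.

Now apply (7) repeatedly with $j=k+1$, using $G_{k+1}\subseteq G_{k+2}$. This shows that $G_{k+2}$ contains $z'-iu$ for every integer $i$ with $0\le i\le(\omega-M)/x(u)$. As $\omega\ge2M$, these are at least $\omega/(2x(u))$ points. Summing over the cosets gives
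$$|G_{k+2}|\ge\frac{Z\,x(u)}{2\omega}\cdot\frac{\omega}{2x(u)}=\frac Z4.$$
By (6), $a$ visits all these points within the given $4m$ steps. ∎

*Proof of Theorem 2.* Steps $2M,\dots,3M-1$ contain $\lfloor M/(4m)\rfloor=\Omega(m)$ disjoint runs of $4m$ steps. By Lemma 14, each run has length $\Omega(m^3)$. Their total length is at most $\sigma_{3M}+\tau_{3M}\le2C+2$, so $C=\Omega(m^4)$. Take $m=\lfloor D/2\rfloor$. ∎

## 8 Conclusion

For labels of bounded length, the optimal cost of asynchronous rendezvous in the oriented grid lies between $\Omega(D^4)$ and $O(D^4\log^3D)$. The optimal cost of approach in the plane lies between $\Omega(\Delta^3)$ and $O(\Delta^4\log^3\Delta)$. In both settings, agents without coordinates pay polynomially more than agents with them.

The exact exponent in the plane remains open. By Theorem 2, a bound below $\Delta^4$ cannot come from a better grid algorithm. On the other hand, our proof of that theorem iterates the exact implication (7), and in the plane each iteration would introduce an error. The optimal dependence on $l$ and the need for the logarithmic factors also remain open.
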